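\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\Mean}{\mathbf{E}}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EX}{\mathbf{E}^{\Xi}}
\newcommand{\sT}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumpt}{Assumption}

\title[Systems with arbitrary simultaneous jumps]{Mean-field limits for interacting systems with arbitrary simultaneous jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mean-field systems in which every jump of a particle displaces all the others. We prescribe neither the scaling nor the joint law of these collateral jumps. Under a tightness condition on their cumulative effect on one particle, we find a necessary and sufficient condition for propagation of chaos. For additive collateral jumps we also determine all possible limits, chaotic or not. They are the solutions of conditional McKean-Vlasov equations driven by exchangeable L\'evy noises, each run on a clock set by the population. We prove that these equations are strongly well posed for general L\'evy noise.
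\end{abstract}

\maketitle

\section{Introduction}

In a mean-field system each of $N$ particles feels the others through their empirical measure, and one expects the particles to become independent as $N$ grows. This is \emph{propagation of chaos}; see \cite{Szn} for diffusions and \cite{Gra} for particles with individual jumps. Models of spiking neurons (\cite{DGLP,FL,RT}) contain a mechanism that works against independence: when one neuron fires, the potentials of all the others jump at the same instant. Andreis, Dai Pra and Fischer \cite{ADF} called these \emph{collateral} jumps, as opposed to the \emph{main} jump of the firing particle. For a general class of systems, they proved that chaos survives collateral jumps of order $1/N$.

Later work examined other orders of magnitude, one at a time. Centered jumps of order $N^{-1/2}$ can create a common Brownian noise. This was shown by Erny, L\"ocherbach and Loukianova for additive jumps \cite{ELL1} and, without main jumps, for state-dependent ones \cite{ELL2}. Bally and L\"ocherbach \cite{BL} give a general quantitative framework for this phenomenon. Heavy-tailed jumps of order $N^{-1/\alpha}$ create a common stable noise (\cite{LLM1,LLM2}); in \cite{LLM1} the case $\alpha=1$ is excluded, and so are main jumps when $\alpha>1$. All these noises are self-similar, which turns the state-dependent jump rate into a coefficient of an It\^o equation.

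We address the two general questions behind these results. Exactly when do simultaneous jumps destroy chaos? And what can take its place? We let the collateral jumps $(\Theta^N_1,\dots,\Theta^N_N)$ caused by one firing form an arbitrary exchangeable array. We only ask, in essence, that the displacement of one particle after $N$ firings stay tight.

Theorem~\ref{thm:criterion} answers the first question, for jumps that may depend on the sender, the receiver and the empirical measure. Chaos propagates from every initial law if and only if
\[
N\,\Mean\left[\frac{\Theta^N_1\cdot\Theta^N_2+|\Theta^N_1|^2|\Theta^N_2|^2}{(1+|\Theta^N_1|^2)(1+|\Theta^N_2|^2)}\right]\longrightarrow0
\]
wherever the firing rate is positive. In particular, the size of the jumps is not what decides the matter.

Theorem~\ref{thm:class} answers the second question for additive jumps. These may be of finitely many types, for instance excitatory and inhibitory, selected by the state of the sender. The result is a mean-field counterpart of the limit theorem for triangular arrays. Every limit solves a conditional McKean-Vlasov equation driven by time-changed exchangeable L\'evy noises. Every such equation has a unique strong solution and arises as a limit. Finally, if the rates of the types are linearly independent, the particle system converges exactly when the array does.

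The proof of the criterion follows the classical route of martingale estimates and stability in a dual norm (compare \cite{Szn,MMW}). To identify the limits we adapt Tanaka's pathwise method (\cite{Tan,CDFM}); time-changed random walks also appear in \cite{LLM2}. The main difficulty is uniqueness. A general L\'evy noise has no scaling, and thinning gives no Lipschitz estimate when the noise has infinite variation. We therefore keep one random clock for each type of jump, as in the multiple time-change equations of \cite[Chapter 6]{EK}. Kurtz \cite[Example 3.8]{Kur} pointed out the lack of pathwise uniqueness results for such equations, and we borrow his treatment of non-anticipating solutions. Clocks that differ by $\delta$ produce positions that differ by $\sqrt\delta$. We show that the effect on the law of a particle is nevertheless of order $\delta$ after integration in time. This averaging is in the spirit of Davie \cite{Dav}, but it needs no non-degeneracy of the noise.

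Our results have limits. Jump rates are bounded, several statements need more regularity than \cite{ADF}, and we give no rates of convergence. When the amplitudes depend on the state and the criterion fails, we do not identify the limit.

Section~\ref{sec:model} describes the particle system and, informally, its limit. Section~\ref{sec:crit} proves the criterion. Section~\ref{sec:add} treats additive jumps, and proves uniqueness for one type under Lipschitz conditions. Section~\ref{sec:multi} deals with several types and concludes the classification. Technical lemmas are proved in the appendices.

\section{Particle systems and their macroscopic limits}\label{sec:model}

We write $\D$ for the Skorohod space of paths $[0,\infty)\to\R^d$, and $\mu_t$ for the time marginals of a law $\mu$ on $\D$. The norm of $C^r_b(\R^d)$ is $|\cdot|_r$, and $\|\rho\|_{-r}\doteq\sup\{\langle\rho,\phi\rangle:|\phi|_r\le1\}$. Constants never depend on $N$.

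\subsection{The microscopic dynamics}

The particles have positions $X^N_1,\dots,X^N_N$ in $\R^d$, and $\mu^N\doteq\frac1N\sum_i\delta_{X^N_i}$ is the empirical measure of their paths. The coefficients depend on it through $\theta^N_t\doteq\langle\mu^N_t,g\rangle$, where $g$ takes values in a separable Banach space $E$. Let $E_0$ be the closure of the set of all $\langle\mu,g\rangle$, with $\mu$ a probability measure on $\R^d$. The dynamics are as follows.
\begin{itemize}
\item Each particle has drift $F(x,\theta)$ and diffusion coefficient $\sigma(x,\theta)$.
\item For $k=1,\dots,m$, a particle at $y$ emits a \emph{spike of type $k$} at rate $\lambda_k(y,\theta)$. It then makes the main jump $\psi_k(y,\theta,h)$, with $h$ uniform on $[0,1]$.
\item At that instant every other particle $i$, located at $x$, jumps by $\Theta^{N,k}_i(y,x,\theta)$. Here $(\Theta^{N,k}_i)_{i\le N}$ is an exchangeable family of random maps $\R^d\times\R^d\times E\to\R^d$. The $n$-th spike of type $k$ uses an independent copy $\Theta^{N,k}[n]$ of this family.
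\end{itemize}
Let $\bar\lambda$ bound the rates. Take independent Brownian motions $B_i$ and Poisson random measures $\mathcal N^k_i$ with Lebesgue intensity on $[0,\infty)\times[0,\bar\lambda]\times[0,1]$. Let $n^k_j(t)$ count the atoms $(s,u,h)$ of $\mathcal N^k_j$ with $s\le t$ and $u\le\lambda_k(X^N_j(s^-),\theta^N_{s^-})$, and put $n^k\doteq\sum_jn^k_j$. The system solves
\begin{multline}\label{eq:XN}
dX^N_i(t)=F(X^N_i(t),\theta^N_t)dt+\sigma(X^N_i(t),\theta^N_t)dB_i(t)\\
+\sum_k\int\psi_k(X^N_i(t^-),\theta^N_{t^-},h)\one_{\{u\le\lambda_k(X^N_i(t^-),\theta^N_{t^-})\}}\mathcal N^k_i(dt,du,dh)\\
+\sum_k\sum_{j\ne i}\Theta^{N,k}_i[n^k(t)]\big(X^N_j(t^-),X^N_i(t^-),\theta^N_{t^-}\big)\,dn^k_j(t).
\end{multline}
The initial conditions are always independent of the noises and \emph{$\mu_0$-chaotic}: they are exchangeable, and $\mu^N_0$ converges in probability to a deterministic law $\mu_0$.

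\begin{assumpt}\label{ass:1}
\begin{itemize}
\item[(Li)] The functions $g$, $\sigma$ and $\lambda_k\ge0$ are bounded and Lipschitz. The functions $F$ and $\psi_k(\cdot,\cdot,h)$ are Lipschitz, uniformly in $h$, and $\psi_k(0,0,\cdot)$ is bounded.
\item[(T)] Each realization of $\Theta=\Theta^{N,k}_1$ is a bounded map, with Lipschitz constant below a deterministic constant. If $\|\Theta\|$ is the sum of its supremum norm and its Lipschitz constant, then
\[
\sup_NN\Mean\big[\|\Theta\|^2\wedge1\big]<\infty,\quad
\sup_NN\big\|\Mean[\Theta\one_{\{\|\Theta\|\le1\}}]\big\|<\infty,\quad
\lim_{R\to\infty}\sup_NN\Prb(\|\Theta\|>R)=0.
\]
\end{itemize}
\end{assumpt}

The total jump rate is bounded, so \eqref{eq:XN} has a unique solution, constructed from one spike to the next.

\begin{remark}
For constant maps $\Theta$, condition (T) is the classical characterization of tightness for the sum of $N$ independent copies of $\Theta$; see \cite[Chapter VII]{JS}. Resets $\psi_k(x,\theta,h)=U(h)-x$, with $U$ bounded, satisfy (Li). The choice $g(x)=\delta_x$, viewed in the dual of the bounded Lipschitz functions, allows any dependence on the measure that is Lipschitz for the bounded Lipschitz distance.
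\end{remark}

\subsection{Macroscopic process}

Suppose that $\sigma$ is constant and that the collateral jumps are \emph{additive}, meaning that $\Theta^{N,k}_i=V^{N,k}_i$ is a random vector. Put
\begin{equation}\label{eq:walk}
Z^{N,k}_i(a)\doteq\sum_{n\le Na}V^{N,k}_i[n],\qquad A^N_k(t)\doteq\frac{n^k(t)}N.
\end{equation}
Apart from a correction for its own spikes, particle $i$ has received $\sum_kZ^{N,k}_i(A^N_k(t))$ by time $t$. The random walks $Z^{N,k}_i$ should approach L\'evy processes, which may be dependent for different $i$. Their empirical measure then tends to a \emph{random} law $\Xi^k$ on $\D$. This leads to the equation
\begin{multline}\label{eq:limit}
X(t)=X(0)+\int_0^tF(X(s),\theta_s)ds+\sigma B(t)+\sum_kZ^k(A_k(t))\\
+\sum_k\int_0^t\!\!\int\psi_k(X(s^-),\theta_{s^-},h)\one_{\{u\le\lambda_k(X(s^-),\theta_{s^-})\}}\mathcal N^k(ds,du,dh),
\end{multline}
where, for a fixed realization of $\Xi=(\Xi^1,\dots,\Xi^m)$, the inputs $X(0)\sim\mu_0$, $B$, $\mathcal N^k$ and $Z^k\sim\Xi^k$ are independent. We write $\EX$ for the expectation over these inputs. The equation is closed by
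\begin{equation}\label{eq:closure}
\mu=\Law^{\Xi}(X),\qquad\theta_t=\langle\mu_t,g\rangle,\qquad A_k(t)=\int_0^t\langle\mu_s,\lambda_k(\cdot,\theta_s)\rangle ds.
\end{equation}

\subsection{Propagation of chaos}

The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:tight}
Grant Assumption~\ref{ass:1}. Then the sequences $(X^N_1)$ and $(\mu^N)$ are tight. For each $T>0$,
\[
\omega(t)\doteq\sup_N\ \sup_{s\le u\le(s+t)\wedge T}\Mean\big[1\wedge|X^N_1(u)-X^N_1(s)|\big]\longrightarrow0\qquad\text{as }t\downarrow0.
\]
In particular, limit points of $(X^N_1)$ have no fixed times of discontinuity.
\end{lemma}

Since no convergence of the arrays has been assumed, we use the following notion.

\begin{definition}
\emph{Propagation of chaos} holds if every limit point in law of $(\mu^N)$ is deterministic.
\end{definition}

By \cite[Proposition 2.2]{Szn}, this means that any fixed number of particles are asymptotically independent. It is the usual notion whenever the law of $X^N_1$ converges. To state the criterion, set
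\[
q(z)\doteq\frac{(z,|z|^2)}{1+|z|^2}\in\R^{d+1},\qquad
\kappa_N(y,x,\theta)\doteq N\sum_k\lambda_k(y,\theta)\Mean\big[q(\Theta^{N,k}_1(y,x,\theta))\cdot q(\Theta^{N,k}_2(y,x,\theta))\big].
\]
The condition is
\begin{equation}\label{eq:K}
\lim_{N\to\infty}\kappa_N(y,x,\theta)=0\qquad\text{for all }x,y\in\R^d,\ \theta\in E_0.
\end{equation}

\section{State-dependent collateral jumps}\label{sec:crit}

\subsection{A martingale decomposition}

For $\phi\in C^2_b$, let $D^k_i\phi(y,x,\theta)\doteq\phi(x+\Theta^{N,k}_i(y,x,\theta))-\phi(x)$ and
\begin{align*}
L_\theta\phi(x)&\doteq F(x,\theta)\cdot\nabla\phi(x)+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(x,\theta)\nabla^2\phi(x)\big)\\
&\qquad+\sum_k\lambda_k(x,\theta)\int_0^1\big[\phi(x+\psi_k(x,\theta,h))-\phi(x)\big]dh,\\
K^N\phi(y,x,\theta)&\doteq N\sum_k\lambda_k(y,\theta)\Mean\big[D^k_1\phi(y,x,\theta)\big],\\
\Gamma^N\phi(y,x,x',\theta)&\doteq N\sum_k\lambda_k(y,\theta)\Mean\big[D^k_1\phi(y,x,\theta)\,D^k_2\phi(y,x',\theta)\big].
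\end{align*}
For a probability measure $\mu$ and $\theta=\langle\mu,g\rangle$, put $\mathcal L^N_\mu\phi\doteq L_\theta\phi+\int K^N\phi(y,\cdot,\theta)\mu(dy)$.

\begin{lemma}\label{lem:gamma}
Grant Assumption~\ref{ass:1}, and let $|\phi|_2\le1$. Uniformly in $N$ and $\phi$, the function $K^N\phi$ is bounded, and $\Gamma^N\phi$ and $\kappa_N$ are bounded and Lipschitz. Moreover $\kappa_N\ge-C/N$ and
\begin{equation}\label{eq:gamma}
|\Gamma^N\phi(y,x,x',\theta)|\le C\big(|\kappa_N(y,x,\theta)|+|\kappa_N(y,x',\theta)|+1/N\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $D^k_1\phi=\nabla\phi(x)\cdot\Theta\one_{\{\|\Theta\|\le1\}}+O(\|\Theta\|^2\wedge1)$. The supremum norms and Lipschitz constants of $D^k_1\phi$ and $q\circ\Theta$ are $O(\|\Theta\|\wedge1)$. So the first claims follow from (T). By exchangeability, and since diagonal terms contribute $O(1/N)$,
\[
\kappa_N(y,x,\theta)=N\sum_k\lambda_k(y,\theta)\Mean\Big|\frac1N\sum_iq(\Theta^{N,k}_i(y,x,\theta))\Big|^2+O(1/N).
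\]
This gives the lower bound. In the same way, both factors in $\Gamma^N\phi$ can be replaced by their averages over $i$, at a cost $O(1/N)$. Now
\[
\Big|\phi(x+z)-\phi(x)-\frac{\nabla\phi(x)\cdot z}{1+|z|^2}\Big|\le\frac{C|z|^2}{1+|z|^2},
\]
so that $|\frac1N\sum_iD^k_i\phi|\le C|\frac1N\sum_iq(\Theta^{N,k}_i)|$. The Cauchy-Schwarz inequality yields \eqref{eq:gamma}.
\end{proof}

Let $w_1,\dots,w_N\in[-1,1]$ be weights known at time $s_0$. Let $\phi_s$ be bounded in $C^2_b$ and locally Lipschitz in $s$, and put $G(t)\doteq\frac1N\sum_iw_i\phi_t(X^N_i(t))$. It\^o's formula gives, for $t\ge s_0$,
\begin{equation}\label{eq:ito}
G(t)=G(s_0)+\int_{s_0}^t\Big[\frac1N\sum_iw_i\big(\partial_s+\mathcal L^N_{\mu^N_s}\big)\phi_s(X^N_i(s))+O(1/N)\Big]ds+M(t).
\end{equation}
The error accounts for the excluded terms $j=i$. The martingale $M$ satisfies
\begin{equation}\label{eq:bracket}
\frac{d\langle M\rangle_s}{ds}=\frac1{N^3}\sum_{j,i,i'}w_iw_{i'}\,\Gamma^N\phi_s\big(X^N_j(s),X^N_i(s),X^N_{i'}(s),\theta^N_s\big)+O(N^{-1/2}).
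\end{equation}
Indeed, at a spike of type $k$ of particle $j$, the process $G$ jumps by
\[
\frac1N\sum_iw_iD^k_i\phi_s(X^N_j,X^N_i,\theta^N)+O(1/N).
\]
The squares of the first terms produce the sum in \eqref{eq:bracket}, which is bounded, up to $O(1/N)$ from $i=i'$. The squares of the remainders and the Brownian part contribute $O(1/N)$. Hence the cross terms contribute $O(N^{-1/2})$.

\subsection{Necessity of the condition}

\begin{proposition}\label{prop:nec}
Grant Assumption~\ref{ass:1}. Suppose that propagation of chaos holds for i.i.d.\ initial conditions with any finitely supported law. Then \eqref{eq:K} holds.
\end{proposition}

\begin{proof}
Fix $x,y$ and a finitely supported $\mu_0$ charging both points. Let $\theta_0=\langle\mu_0,g\rangle$. Apply \eqref{eq:ito} to each component of $\phi=q(\cdot-x)$, with $s_0=0$ and $w_i=\one_{\{X^N_i(0)=x\}}$. Since $|\nabla q(z)|\le C/(1+|z|^2)$, the integrand in \eqref{eq:ito} is bounded. Also $G(0)=0$, so $|G(t)-M(t)|\le Ct$. By propagation of chaos and Lemma~\ref{lem:tight}, the variance of $G(t)$ tends to zero. As $M$ is centered,
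\[
\limsup_N\Mean|M(t)|^2\le Ct^2.
\]
By Lemmas~\ref{lem:tight} and~\ref{lem:gamma}, replacing the arguments in \eqref{eq:bracket} by their initial values costs $C\omega(s)$ in expectation. Summing over the components of $\phi$, we get
\[
\Mean|M(t)|^2\ge t\,\mu_0(\{x\})^2\int\kappa_N(y',x,\theta_0)\mu_0(dy')-Ct\,\omega(t)-o(1)\qquad(N\to\infty).
\]
Let $N\to\infty$, divide by $t$, and let $t\downarrow0$. Since $\kappa_N\ge-C/N$, we obtain $\kappa_N(y,x,\theta_0)\to0$. The admissible values of $\theta_0$ are dense in $E_0$, and the $\kappa_N$ are uniformly Lipschitz.
\end{proof}

\subsection{Propagation of chaos}

For the converse we need two derivatives. The rates may still vanish, and $\sigma$ may be degenerate.

\begin{assumpt}\label{ass:2}
\begin{itemize}
\item[(C2)] The functions $g,F,\sigma,\lambda_k,\psi_k$ have continuous derivatives in $x$ of orders one and two, bounded uniformly in all variables. The maps $\Theta^{N,k}_1$ have two continuous derivatives in $(y,x)$. Condition (T) still holds when the supremum norm of their second derivatives is added to their Lipschitz constant.
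\end{itemize}
\end{assumpt}

The following lemma is also proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:backward}
Grant Assumptions~\ref{ass:1} and~\ref{ass:2}. Then $|(\mathcal L^N_\mu-\mathcal L^N_\nu)\phi|_0\le C|\phi|_2\|\mu-\nu\|_{-2}$. If $(\nu_s)$ is a weakly continuous flow of probability measures, $t\le T$ and $\phi\in C^2_b$, then the equation $(\partial_s+\mathcal L^N_{\nu_s})\phi_s=0$, $\phi_t=\phi$, has a solution on $[0,t]$ with $|\phi_s|_2\le C_T|\phi|_2$.
\end{lemma}

\begin{theorem}[Criterion for propagation of chaos]\label{thm:criterion}
Grant Assumptions~\ref{ass:1} and~\ref{ass:2}. Propagation of chaos holds for every $\mu_0$ and all $\mu_0$-chaotic initial conditions if and only if \eqref{eq:K} holds.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Assume \eqref{eq:K} and fix $T$. By Lemma~\ref{lem:gamma}, $\kappa_N\to0$ boundedly, and uniformly on compact subsets of $\R^d\times\R^d\times E_0$. For each $s$, the variables $(X^N_1(s),X^N_2(s),\theta^N_s)$ are tight. So \eqref{eq:gamma} and \eqref{eq:bracket} give
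\begin{equation}\label{eq:Msmall}
\Mean|M(t)|^2\longrightarrow0,
\end{equation}
uniformly in $t\le T$, in the weights, and over test functions bounded in $C^2_b$.

\emph{Time marginals.} Let $\nu_t\doteq\Mean\mu^N_t$ and $d_t\doteq\|\mu^N_t-\nu_t\|_{-2}$. For $|\phi|_2\le1$, insert in \eqref{eq:ito} the function $\phi_s$ of Lemma~\ref{lem:backward}, with $w_i=1$, and subtract the expectation. This gives
\[
|\langle\mu^N_t-\nu_t,\phi\rangle|\le Cd_0+C\int_0^t(d_s+\Mean d_s)ds+|M(t)|+C/N.
\]
Given $\varepsilon>0$, choose a ball to which all the $\nu_t$, $t\le T$, give mass at least $1-\varepsilon$. Finitely many test functions are $\varepsilon$-dense in $\{|\phi|_2\le1\}$ for the supremum norm on this ball. Taking the maximum over them and using \eqref{eq:Msmall}, we find
\[
\Mean d_t\le6\varepsilon+C\Mean d_0+C\int_0^t\Mean d_s\,ds+o(1),
\]
with $C$ independent of $\varepsilon$. Since $\Mean d_0\to0$, Gronwall's lemma yields $\sup_{t\le T}\Mean d_t\to0$.

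\emph{Paths.} Let $f(x)=\prod_{l=0}^p\phi^l(x(t_l))$, where $0=t_0<\dots<t_p\le T$ and the $\phi^l$ are bounded in $C^2_b$. They may depend on $N$. Apply \eqref{eq:ito} on $[t_{p-1},t_p]$, using the first $p$ factors as weights and the backward solution with terminal value $\phi^p$ as test function. The drift vanishes in $L^1$ by the previous step, and the martingale by \eqref{eq:Msmall}. Thus $\langle\mu^N,f\rangle$ equals an expression of the same form with one time fewer, up to $o(1)$ in $L^1$. By induction, and since $\Mean d_0\to0$, it is a deterministic number plus $o(1)$. Countably many functionals $f$ determine a law on $\D$, so every limit point of $(\mu^N)$ is deterministic.
\end{proof}

\begin{remark}
In the scaling of \cite{ADF} one has $\kappa_N=O(1/N)$. The same is true whenever the $\Theta^{N,k}_i$, $i\le N$, are independent, even if they are of order one. For $\Theta^N_i=\xi_i/\sqrt N$, with $(\xi_i)$ exchangeable, centered and square integrable, and a nonzero rate, condition \eqref{eq:K} says that $\xi_1$ and $\xi_2$ are uncorrelated. If instead a spike kicks a positive fraction of the particles by a unit vector with probability $1/N$, and otherwise does nothing, then \eqref{eq:K} fails.
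\end{remark}

\section{Additive collateral jumps}\label{sec:add}

We now describe the limits without assuming \eqref{eq:K}. Recall the notation \eqref{eq:walk}.

\begin{assumpt}\label{ass:3}
\begin{itemize}
\item[(Ad)] The collateral jumps are additive, $\sigma$ is constant, and $\lambda_k>0$ everywhere.
\item[(M)] Either $F$ is bounded, in which case we set $\gamma=0$; or $\mu_0$ and all limit points of the laws of $Z^{N,k}_1(1)$ have a finite first moment, in which case we set $\gamma=1$.
\end{itemize}
\end{assumpt}

We put $\varpi(x)\doteq(1+|x|)^\gamma$. The rates need not be bounded away from zero, and $\sigma=0$ is allowed.

\subsection{Exchangeable L\'evy noise}

An \emph{exchangeable L\'evy family} is an exchangeable sequence $(Z_i)_{i\ge1}$ of $\D$-valued variables such that each $(Z_1,\dots,Z_n)$ is a L\'evy process. We call its directing measure $\Xi=\lim_n\frac1n\sum_{i\le n}\delta_{Z_i}$ an \emph{exchangeable L\'evy noise}. When $\gamma=1$, we also require $\Mean|Z_1(1)|<\infty$.

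We say that \emph{the arrays converge} if $(Z^{N,k}_i(1))_{i\le n}$ converges in law for all $k$ and $n$. The random walks then converge, as processes, to exchangeable L\'evy families \cite[Chapter VII]{JS}. By \cite[Proposition 7.20]{Ald}, the measures $\Xi^{N,k}\doteq\frac1N\sum_i\delta_{Z^{N,k}_i}$ converge in law to independent exchangeable L\'evy noises $\Xi^k$. By (T) and a diagonal argument, every subsequence has a further subsequence along which the arrays converge. Every exchangeable L\'evy noise is obtained in this way, by taking $V^N_i=Z_i(1/N)$.

Let $\mathcal F^k_{a,b}$ be the $\sigma$-field generated by the image of $\Xi^k$ under $z\mapsto(z(u)-z(a))_{a\le u\le b}$. The next lemma, proved in Appendix~\ref{app:B}, splits the noise into a common translation $Y^k$ and a part that acts on smooth functions with finite variation.

\begin{lemma}\label{lem:noise}
Almost surely, $Z^k$ has independent increments under $\Xi^k$. There is a L\'evy process $(Y^k,S^k)$, with increments on $[a,b]$ that are $\mathcal F^k_{a,b}$-measurable, such that $Y^k$ is centered and square integrable in $\R^d$ and $S^k$ is a subordinator with finite mean. Almost surely, $\tilde Z^k\doteq Z^k-Y^k$ satisfies
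\begin{align}
\EX\sup_{u\le a}\varpi(\tilde Z^k(u))&\le C\big(1+S^k(a)\big),\label{eq:moment}\\
\big|\EX f\big(\tilde Z^k(b)-\tilde Z^k(a)\big)-f(0)\big|&\le C\big(S^k(b)-S^k(a)\big),\label{eq:BV}
\end{align}
for all $a\le b$ and all $f\in C^2$ whose derivatives of orders $0,1,2$ are bounded by $\varpi$.
\end{lemma}

\subsection{McKean-Vlasov equation}

\begin{definition}\label{def:sol}
Let $\Xi^1,\dots,\Xi^m$ be independent exchangeable L\'evy noises. A \emph{solution} is a random pair $(A,\mu)$ with the following properties.
\begin{itemize}
\item[(i)] Almost every realization of $(\Xi,A,\mu)$ satisfies \eqref{eq:limit}--\eqref{eq:closure}.
\item[(ii)] For all $k$ and $a$, the $\sigma$-field $\mathcal F^k_{a,\infty}$ is independent of $\mathcal P^k_a\vee\mathcal A^k_a$. Here $\mathcal P^k_a\doteq\mathcal F^k_{0,a}\vee\sigma(\Xi^j:j\ne k)$, and $\mathcal A^k_a$ is generated by the variables $f(A(\cdot\wedge t))\one_{\{A_k(t)<a\}}$, with $t\ge0$ and $f$ measurable.
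\end{itemize}
\end{definition}

Property (ii) says that the clocks do not anticipate the noise. The speed $\langle\mu_t,\lambda_k(\cdot,\theta_t)\rangle$ is c\`adl\`ag, with positive values and positive left limits. On bounded intervals it therefore lies between a positive random constant and $\bar\lambda$.

Equation \eqref{eq:limit} is solved path by path, from one atom to the next. If $n$ is the number of atoms of the $\mathcal N^k$ up to time $t\le T$, Gronwall's lemma gives
\begin{equation}\label{eq:growth}
\sup_{s\le t}|X(s)|\le C_T^{1+n}\Big(1+|X(0)|+\sup_{s\le t}\Big|\sigma B(s)+\sum_kZ^k(A_k(s))\Big|\Big).
\end{equation}

\begin{proposition}\label{prop:limitpoints}
Grant Assumptions~\ref{ass:1} and~\ref{ass:3}, and suppose that the arrays converge. Then $(\Xi^N,A^N,\mu^N)$ is tight, and in every limit point $(\Xi,A,\mu)$ the pair $(A,\mu)$ is a solution.
\end{proposition}

\begin{proof}
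The process $A^N_k(t)-\int_0^t\langle\mu^N_s,\lambda_k(\cdot,\theta^N_s)\rangle ds$ is a martingale with variance at most $\bar\lambda t/N$. With Lemma~\ref{lem:tight}, this gives tightness and the equation for $A$ in \eqref{eq:closure}.

The collateral term in \eqref{eq:XN} equals $\sum_kZ^{N,k}_i\circ A^N_k+R^N_i$, where $R^N_i$ removes the terms due to the spikes of $i$ itself. We have
\[
\Mean\Big[1\wedge\sup_{t\le T}|R^N_i(t)|\Big]\le\bar\lambda T\sum_k\Mean\big[1\wedge|V^{N,k}_1|\big]\longrightarrow0.
\]
Let $\Pi^N$ be the empirical measure of the tuples $\big(X^N_i(0),B_i,(\mathcal N^k_i)_k,(Z^{N,k}_i)_k,R^N_i,X^N_i\big)$, with the vague topology on point measures. It is tight because the law of the first tuple is. Passing to a subsequence and using Skorohod's representation, assume that $(\Pi^N,A^N)\to(\Pi,A)$ almost surely. By Lemma~\ref{lem:product}, the inputs $X(0)$, $B$, $\mathcal N^k$, $Z^k$ are independent under $\Pi$, with the laws required in \eqref{eq:limit}. Also $R=0$ under $\Pi$.

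Fix such an outcome, so that $A^N,\theta^N,A,\theta$ are deterministic. Apply Skorohod's representation again, this time to $\Pi^N\to\Pi$. Let $z^N$ be the total additive forcing in the $N$-th tuple, and let $z=\sigma B+\sum_kZ^k\circ A_k$. The $z^N$ are locally bounded, uniformly in $N$. Outside a countable set of times $s$, depending only on $A$, $\mu$ and the $Z^k$,
\[
z^N(s_N),\,z^N(s_N^-)\to z(s)\quad\text{and}\quad\theta^N_{s_N},\,\theta^N_{s_N^-}\to\theta_s\qquad\text{whenever }s_N\to s.
\]
Let $X^\circ$ solve \eqref{eq:limit} with the limiting inputs. By independence, $\Pi$-almost surely the atoms $(s,u,h)$ of the $\mathcal N^k$ occur at distinct times outside this countable set, and satisfy $u\ne\lambda_k(X^\circ(s^-),\theta_s)$. We now use Gronwall's lemma between atoms and induction over the atoms. For large $N$ each atom is accepted or rejected as it is for $X^\circ$, and $X^N(t)\to X^\circ(t)$ for all but countably many $t$. Hence $X=X^\circ$ under $\Pi$, which proves (i).

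For (ii), let $f,\chi$ be bounded and continuous, with $\chi=0$ on $[a,\infty)$. The variables $f(A^N(\cdot\wedge t))\chi(A^N_k(t))$ do not depend on the $V^{N,k}[n]$ with $n>Na$. Neither do the walks $Z^{N,k}_i$ on $[0,a]$, nor those of the other types. All of these are thus jointly independent of the increments of the $Z^{N,k}_i$ after $a$. Almost surely $\Xi^k$ gives no mass to paths that jump at $a$, so this independence passes to the limit.
\end{proof}

\subsection{Uniqueness for one type of jump}

When $m=1$, the noise becomes additive if time is measured by the number of spikes.

\begin{proposition}\label{prop:one}
Grant Assumptions~\ref{ass:1} and~\ref{ass:3}, and let $m=1$. For almost every $\Xi$, at most one pair $(A,\mu)$ satisfies \eqref{eq:limit}--\eqref{eq:closure}.
\end{proposition}

\begin{proof}
Fix $\Xi$ and a pair $(A,\mu)$. After the deterministic time change $A^{-1}$, the process $X$ has the law of the solution $U$ of
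\[
dU=\varsigma F(U,\vartheta)da+\sqrt\varsigma\,\sigma dW+dZ+\int\psi(U(a^-),\vartheta,h)\one_{\{u\le\varsigma\lambda(U(a^-),\vartheta)\}}\mathcal M(da,du,dh),
\]
where $\vartheta(a)=\EX g(U(a))$ and $1/\varsigma(a)=\EX\lambda(U(a),\vartheta(a))$. Here $W$ is a Brownian motion and $\mathcal M$ is a Poisson measure with Lebesgue intensity. Given a second pair, construct $U'$ from the same $U(0),W,Z,\mathcal M$.

Work on a compact subinterval of $[0,A(\infty)\wedge A'(\infty))$. There $\varsigma$ and $\varsigma'$ are bounded above and away from zero, and $\EX\varpi(U(a))$ is bounded by \eqref{eq:moment} and \eqref{eq:growth}. Put
\[
\mathsf d(a)\doteq\EX\Big[1\wedge\sup_{b\le a}|U(b)-U'(b)|\Big].
\]
Then $\|\vartheta(a)-\vartheta'(a)\|+|\varsigma(a)-\varsigma'(a)|\le C\mathsf d(a)$. Suppose $\mathsf d(a_0)=0$, and let $a=a_0+\varepsilon$. In $U-U'$ the term $Z$ cancels. Stop when $|U-U'|$ reaches $1$, and truncate its jumps at $1$. The drift and the jumps each contribute at most $C\varepsilon\,\mathsf d(a)$. By Doob's inequality, the Brownian term contributes at most $C\sqrt\varepsilon\,\mathsf d(a)$. So $\mathsf d(a)=0$ for a small $\varepsilon$ that does not depend on $a_0$. Iterating, we get $\varsigma=\varsigma'$ and $\vartheta=\vartheta'$. Since $\varsigma=(A^{-1})'$, it follows that $A=A'$, $\theta=\theta'$ and $\mu=\mu'$.
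\end{proof}

\section{Several types of jumps}\label{sec:multi}

For $m\ge2$, no change of time makes all the noises additive. We use a cancellation instead, which requires smoothness.

\begin{assumpt}\label{ass:4}
\begin{itemize}
\item[(Cr)] With $r\doteq d+5$, the functions $g$, $F$, $\lambda_k$ and $\psi_k(\cdot,\cdot,h)$ are of class $C^r$, in the Fr\'echet sense. Their derivatives of orders $1,\dots,r$ are bounded, uniformly in $h$.
\end{itemize}
\end{assumpt}

\subsection{Comparison of two solutions}

Let $(A,\mu)$ and $(A',\mu')$ be solutions that are conditionally independent given $\Xi$. Then $\mathcal F^k_{a,\infty}$ is independent of $\mathcal P^k_a\vee\mathcal A^k_a\vee\mathcal A'^k_a$; this is the argument of \cite{Kur}. Indeed, $\mathcal P^k_a$ and $\mathcal F^k_{a,\infty}$ generate $\Xi$, by Lemma~\ref{lem:noise}. So by (ii), $\Mean[f\mid\Xi]$ is $\mathcal P^k_a$-measurable for every bounded $\mathcal A^k_a$-measurable $f$. The same then holds for $\Mean[ff'\mid\Xi]=\Mean[f\mid\Xi]\Mean[f'\mid\Xi]$, where $f'$ is $\mathcal A'^k_a$-measurable.

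Let $\mathcal G^k$ be the usual augmentation of the filtration $(\mathcal P^k_a\vee\mathcal A^k_a\vee\mathcal A'^k_a)_{a\ge0}$. It follows the $k$-th noise in its own time, and knows the other noises from the start. Put
\[
Y_t\doteq\sum_kY^k(A_k(t)),\qquad Y'_t\doteq\sum_kY^k(A'_k(t)),\qquad\bar A_k\doteq A_k\vee A'_k.
\]
Then $(Y^k,S^k)$ is a $\mathcal G^k$-L\'evy process, and $A_k(t)$ is a $\mathcal G^k$-stopping time. The variables $A(\cdot\wedge t)$ and $Y_t$ are $\mathcal G^k_{A_k(t)}$-measurable. The same holds for the second solution.

The filtration $\mathcal H_t\doteq\bigcap_k\mathcal G^k_{\bar A_k(t)}$ is right-continuous. If $\tau$ is a bounded $\mathcal H$-stopping time, then $\bar A_k(\tau)$ is a $\mathcal G^k$-stopping time, because
\[
\{\bar A_k(\tau)<a\}=\bigcup_{t\in\mathbb Q_+}\{\tau<t\}\cap\{\bar A_k(t)<a\}\in\mathcal G^k_a.
\]
We measure the distance between the solutions by
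\begin{gather*}
\delta(t)\doteq\max_k\sup_{s\le t}|A_k(s)-A'_k(s)|,\qquad\Delta_k(t)\doteq Y^k(A_k(t))-Y^k(A'_k(t)),\\
\beta(t)\doteq\sum_k\Big(|\Delta_k(t)|^2+\big|S^k(A_k(t))-S^k(A'_k(t))\big|\Big),\\
\ell_t(\xi)\doteq\int_0^t\big(e^{i\xi\cdot Y_s}-e^{i\xi\cdot Y'_s}\big)ds,\qquad\Lambda(t)\doteq\int_{\R^d}\frac{\sup_{s\le t}|\ell_s(\xi)|}{(1+|\xi|)^{d+3}}\,d\xi.
\end{gather*}
Thus $\Lambda$ is a distance between the occupation measures of $Y$ and $Y'$.

Fix $R\ge1$. Let $\chi(t)=1$ if every $A_k$ has all its difference quotients on $[0,t]$ at least $1/R$, and $\chi(t)=0$ otherwise. Define $\chi'$ from $A'$ in the same way. With $v(t)\doteq t+\sum_kS^k(\bar A_k(t))$, set
\[
\zeta_R\doteq\inf\big\{t:v(t)+|Y_t|+|Y'_t|>R\ \text{ or }\ \chi(t)\chi'(t)=0\big\}.
\]
This is an $\mathcal H$-stopping time, $\zeta_R\le R$, and $\zeta_R\to\infty$ as $R\to\infty$. Our first estimate holds outcome by outcome. It is proved in Appendix~\ref{app:C}.

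\begin{lemma}\label{lem:det}
Grant Assumptions~\ref{ass:1}, \ref{ass:3} and~\ref{ass:4}. There is a deterministic constant $C_R$ such that, almost surely,
\[
\delta(t)\le C_R\Big(\int_0^t\beta(s)ds+\Lambda(t)\Big)\qquad\text{for all }t\le\zeta_R.
\]
Moreover, $A=A'$ implies $\mu=\mu'$.
\end{lemma}

The second estimate is the cancellation. For $\varepsilon\in(0,1]$, define the $\mathcal H$-stopping times
\begin{align*}
t_0&\doteq\zeta_R\wedge\inf\{t:\delta(t)>0\},\\
\tau&\doteq\zeta_R\wedge(t_0+\varepsilon)\wedge\inf\big\{t\ge t_0:\max_k|Y^k(\bar A_k(t))-Y^k(\bar A_k(t_0))|>\varepsilon\big\}.
\end{align*}

\begin{lemma}\label{lem:avg}
There is a constant $C_R$, independent of $\varepsilon$, such that
\[
\Mean\Big[\int_0^\tau\beta(s)ds+\Lambda(\tau)\Big]\le C_R\sqrt\varepsilon\,\Mean\delta(\tau).
\]
\end{lemma}

\begin{proof}
Fix $k$ and $\xi$, and put
\[
H(s,a)\doteq\chi'(s)e^{i\xi\cdot Y'_s}\one_{\{A'_k(s)<a\le A_k(s)\}}-\chi(s)e^{i\xi\cdot Y_s}\one_{\{A_k(s)<a\le A'_k(s)\}}.
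\]
In each term the coefficient is taken from the solution whose $k$-th clock is behind. For this reason $H(s,\cdot)$ is $\mathcal G^k$-predictable. Let $I(a)\doteq\int_0^\infty|H(s,a)|ds$.

\emph{Step 1: the size of $I$.} Let $a=\bar A_k(t)$, say $a=A'_k(t)$. For $s<t$ both clocks are below $a$, so $H(s,a)=0$. For $s\ge t$, $H(s,a)\ne0$ requires $\chi(s)=1$ and $A_k(s)<a$, hence $s-t<R\delta(t)$. Thus $I(\bar A_k(t))\le R\delta(t)$. Since $\delta=0$ on $[0,t_0]$, the change of variable $a=\bar A_k(t)$ gives
\begin{equation}\label{eq:I}
\int_0^{\bar A_k(\tau)}I(a)^jda\le\bar\lambda R^j\varepsilon\,\delta(\tau)^j,\qquad j=1,2.
\end{equation}

\emph{Step 2: the term $\beta$.} On $\{s<\tau\}$ we have $\Delta_k(s)=\pm\int_0^{\bar A_k(\tau)}|H(s,a)|\,dY^k(a)$. The same formula holds for the increment of $S^k$. Use It\^o's isometry for the former and the compensation formula for the latter, and then integrate in $s$. By \eqref{eq:I},
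\begin{equation}\label{eq:beta}
\Mean\int_0^\tau\beta(s)ds\le C_R\,\varepsilon\Mean\delta(\tau).
\end{equation}

\emph{Step 3: the first-order term.} Let $G_k(s)=e^{i\xi\cdot Y_s}$ if $A_k(s)\le A'_k(s)$, and $G_k(s)=e^{i\xi\cdot Y'_s}$ otherwise. Put $h(a)\doteq\int_0^\infty H(s,a)ds$. Since $H(s,a)=0$ for $s\ge Ra$, the stochastic Fubini theorem gives
\[
\int_0^bh(a)dY^k(a)=\int_0^\infty\Big(\int_0^bH(s,a)dY^k(a)\Big)ds.
\]
Both sides are c\`adl\`ag in $b$, so almost surely this holds for all $b$. Take $b=\bar A_k(t)$ with $t<\tau$. For $s\le t$, the inner integral equals $G_k(s)\Delta_k(s)$. For $s>t$ it vanishes unless $t>t_0$ and $H(s,b)\ne0$. In that case its modulus is that of an increment of $Y^k$ within $[\bar A_k(t_0),b]$, hence at most $2\varepsilon$. Therefore
\[
\sup_{t\le\tau}\Big|\int_0^tG_k(s)\Delta_k(s)ds\Big|\le\sup_{b\le\bar A_k(\tau)}\Big|\int_0^bh\,dY^k\Big|+2\varepsilon R\,\delta(\tau).
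\]
We have $|h|\le I$. By Lenglart's inequality $\Mean\sup|M|\le3\Mean\langle M\rangle_\infty^{1/2}$ and \eqref{eq:I}, the right-hand side has expectation at most $C_R\sqrt\varepsilon\Mean\delta(\tau)$.

\emph{Step 4: conclusion.} Since $Y-Y'=\sum_k\Delta_k$, Taylor's formula gives
\[
\Big|e^{i\xi\cdot Y_s}-e^{i\xi\cdot Y'_s}-i\sum_kG_k(s)\,\xi\cdot\Delta_k(s)\Big|\le C|\xi|^2\beta(s).
\]
Here the base point may depend on $k$, because changing it only affects the second-order term. Steps 2 and 3 yield
\[
\Mean\sup_{t\le\tau}|\ell_t(\xi)|\le C_R(1+|\xi|)^2\sqrt\varepsilon\Mean\delta(\tau),
\]
and it remains to integrate in $\xi$.
\end{proof}

\begin{proposition}\label{prop:many}
Grant Assumptions~\ref{ass:1}, \ref{ass:3} and~\ref{ass:4}. Two solutions that are conditionally independent given $\Xi$ coincide almost surely.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:det} and~\ref{lem:avg} give $\Mean\delta(\tau)\le C_R\sqrt\varepsilon\Mean\delta(\tau)$, and $\delta(\tau)$ is bounded. So $\delta(\tau)=0$ for small $\varepsilon$. On $\{t_0<\zeta_R\}$, right-continuity gives $\tau>t_0$, and therefore $\delta(\tau)>0$. Hence $t_0=\zeta_R$ almost surely. Letting $R\to\infty$ gives $A=A'$, and then $\mu=\mu'$.
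\end{proof}

\subsection{Classification of the limits}

\begin{theorem}\label{thm:class}
Grant Assumptions~\ref{ass:1} and~\ref{ass:3}. If $m\ge2$, grant also Assumption~\ref{ass:4}.
\begin{itemize}
\item[(a)] For any independent exchangeable L\'evy noises $\Xi^1,\dots,\Xi^m$, the system \eqref{eq:limit}--\eqref{eq:closure} has an almost surely unique solution. It is a measurable function of the noise, and we write $\mu=\mathcal S(\Xi)$.
\item[(b)] If the arrays converge, with limit $\Xi$, then $(\Xi^N,\mu^N)$ converges in law to $(\Xi,\mathcal S(\Xi))$. Moreover $(X^N_1,\dots,X^N_n)$ converges in law in $\D^n$ to a vector that is, given $\Xi$, i.i.d.\ with law $\mathcal S(\Xi)$.
\item[(c)] In general, the limit points of $(\mu^N)$ are exactly the $\mathcal S(\Xi)$, with $\Xi$ a subsequential limit of the arrays. Every $\mathcal S(\Xi)$ is the limit of some system \eqref{eq:XN}.
\item[(d)] Suppose that the functions $x\mapsto\lambda_k(x,g(x))$ are linearly independent, as is automatic for $m=1$. If $(\mu^N)$ converges in law for every initial condition of the form $(x,\dots,x)$, then the arrays converge.
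\item[(e)] Propagation of chaos holds for every $\mu_0$ allowed by {\rm(M)} if and only if \eqref{eq:K} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Proposition~\ref{prop:limitpoints}, applied to $V^{N,k}_i=Z^k_i(1/N)$, gives a solution on some probability space. Any two solutions can be realized with the same $\Xi$, conditionally independent given $\Xi$. They then coincide, by Proposition~\ref{prop:one} or~\ref{prop:many}. So the conditional law of a solution given $\Xi$ is a Dirac mass, and it is the same for all solutions.

(b) The first claim follows from (a) and Proposition~\ref{prop:limitpoints}. The second follows from the first by exchangeability.

(c) Every subsequence contains one along which the arrays converge, and every $\Xi$ is a limit of arrays. Now apply (b).

(d) For $f\in C^\infty_c(\R^{dn})$, let
\[
\mathcal B^{N,k}f(z)\doteq N\Mean\big[f\big(z+(V^{N,k}_1,\dots,V^{N,k}_n)\big)-f(z)\big].
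\]
By (T), these functions are bounded and Lipschitz, uniformly in $N$. Start all particles at $x$. Dynkin's formula and Lemma~\ref{lem:tight} give
\[
\limsup_N\Big|\frac{\Mean f(X^N_1(t)-x,\dots,X^N_n(t)-x)-f(0)}t-c-\sum_k\lambda_k(x,g(x))\mathcal B^{N,k}f(0)\Big|\le C\omega(t).
\]
Here $c$ comes from $L_{g(x)}$ acting on each of the $n$ variables, and depends neither on $N$ nor on $t$. The expectation converges for every $t$. Letting $t\downarrow0$, we see that the sum over $k$ converges for every $x$. By linear independence, each $\mathcal B^{N,k}f(0)$ converges. Along any subsequence on which the arrays converge, its limit is the generator of $(Z^k_1,\dots,Z^k_n)$ applied to $f$ at $0$. These numbers determine the law of the L\'evy process, so all subsequential limits agree.

(e) Necessity is Proposition~\ref{prop:nec}. Assume \eqref{eq:K}. Since $\lambda_k>0$, the proof of Lemma~\ref{lem:gamma} shows that, for all $k,\xi,\xi'$,
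\[
N\Mean\big[(e^{i\xi\cdot V^{N,k}_1}-1)(e^{i\xi'\cdot V^{N,k}_2}-1)\big]\longrightarrow0.
\]
In any subsequential limit, the L\'evy exponent of $(Z^k_1,Z^k_2)$ is therefore the sum of those of its components. So $Z^k_1$ and $Z^k_2$ are independent, and $\Xi^k$ is deterministic. Hence so is $\mathcal S(\Xi)$.
\end{proof}

\begin{remark}
Let $m=1$ and $V^N_i=(\xi-b_N)/a_N$ for all $i$, where $\xi$ is in the domain of attraction of a stable law, with the usual normalization. Then $\Xi=\delta_Z$ for a stable process $Z$. When $Z$ is strictly stable, scaling turns $Z(A(t))$ into the stochastic integrals of \cite{ELL1,LLM1}. Theorem~\ref{thm:class} covers every index $\alpha\in(0,2]$, with main jumps. It also covers noises with no scaling, individual Brownian and Poisson noises, common events that hit a random fraction of the particles, and superpositions of all of these.
\end{remark}

\appendix

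\section{Appendix for Sections~\ref{sec:model} and~\ref{sec:crit}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Fix $R\ge1$. Stop particle $1$ just before it first receives a jump with $\|\Theta_1\|>R$, or at time $0$ if $|X^N_1(0)|>R$. The probability of stopping before $T$ is at most
\[
\Prb(|X^N_1(0)|>R)+\bar\lambda T\sum_kN\Prb(\|\Theta^{N,k}_1\|>R),
\]
which is small for large $R$, uniformly in $N$. By (Li) and (T), the stopped process is a semimartingale whose drift has density at most $C_R(1+|X^N_1|)$. Its predictable bracket has density at most $C_R(1+|X^N_1|^2)$. On $\{|X^N_1(0)|\le R\}$, the inequalities of Doob and Gronwall bound the second moment of its supremum on $[0,T]$. Its increment between two stopping times at most $t\le T$ apart then has second moment at most $C_{R,T}\,t$. This gives $\omega(t)\to0$ and Aldous' tightness criterion. Tightness of $(\mu^N)$ follows from \cite[Proposition 2.2]{Szn}.
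\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
Consider the remainder $\phi(x+\Theta)-\phi(x)-\nabla\phi(x)\cdot\Theta\one_{\{\|\Theta\|\le1\}}$. On $\{\|\Theta\|\le1\}$, its derivatives in $y$ of orders one and two are sums of terms
\[
\big(\nabla\phi(x+\Theta)-\nabla\phi(x)\big)\cdot\partial^\alpha_y\Theta\qquad\text{and}\qquad\nabla^2\phi(x+\Theta)(\partial_y\Theta,\partial_y\Theta).
\]
So its $C^2_b$ norm in $y$ is at most $C|\phi|_2(\|\Theta\|^2\wedge1)$, the bound being obvious when $\|\Theta\|>1$. Its Lipschitz constant in $\theta$ obeys the same bound. By (C2), the $C^2_b$ norm in $y$ and the Lipschitz constant in $\theta$ of $K^N\phi$ are at most $C|\phi|_2$, uniformly in $x$. Since $\|\langle\mu-\nu,g\rangle\|\le C\|\mu-\nu\|_{-2}$, the first claim follows.

For the second claim, first remove the main jumps. Then $\mathcal L^N_{\nu_s}$ generates an SDE driven by a Brownian motion and by a Poisson measure. The latter has the finite deterministic intensity
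\[
N\lambda_k(y,\langle\nu_s,g\rangle)\,ds\,\nu_s(dy)\Prb(\Theta^{N,k}_1\in\cdot),
\]
which does not depend on the position $x$. The first two derivatives of the flow solve linear equations. By (C2), the quantities $N|\Mean\partial^\alpha_x\Theta|$ and $N\Mean|\partial^\alpha_x\Theta|^p$ are bounded for $|\alpha|=1,2$ and $p\ge2$. After compensating the jumps, Kunita's moment inequality \cite{Kun} and Gronwall's lemma bound all moments of these derivatives, uniformly in $N$. So the transition operators $U^0_{s,t}$ are uniformly bounded on $C^2_b$ and solve the backward equation.

The main jumps add to the generator an operator $J_s$ that is bounded on $C^2_b$. Iterating $\phi_s=U^0_{s,t}\phi+\int_s^tU^0_{s,u}J_u\phi_u\,du$ gives the solution and its bound.
\end{proof}

\section{Appendix for Section~\ref{sec:add}}\label{app:B}

\begin{lemma}\label{lem:product}
Let $(a_i)_{i\le N}$ and $(b_i)_{i\le N}$ be independent families with values in $[-1,1]$, the second being exchangeable. Then
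\[
\Mean\Big|\frac1N\sum_ia_ib_i-\frac1{N^2}\sum_{i,j}a_ib_j\Big|^2\le\frac1{N-1}.
\]
Hence any limit of the joint empirical measures of finitely many independent exchangeable families is almost surely a product measure.
\end{lemma}

\begin{proof}
Permute the $b_i$ uniformly at random, which does not change the joint law. Given the two families, the mean square above equals the product of their empirical variances divided by $N-1$. For the last claim, apply this to a countable determining class of bounded continuous functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We drop the index $k$. The increments of $(Z_i)_{i\ge1}$ over disjoint intervals form independent exchangeable families. By Lemma~\ref{lem:product}, increments between rational times are almost surely independent under $\Xi$. Right-continuity extends this to all times.

Write the L\'evy-It\^o decomposition of $Z_1$ as $Z(a)=M(a)+ca+J(a)$. Here $J$ sums the jumps of modulus greater than $1$, and $M$ is centered with bounded jumps. We view $M$ and $J$ as functionals of the path, and define
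\[
Y(a)\doteq\EX M(a),\qquad S(a)\doteq|c|a+\EX|M(a)-Y(a)|^2+\EX\sum_{u\le a,\ \Delta J(u)\ne0}|\Delta J(u)|^\gamma.
\]
By Doob's inequality, $\EX\sup_{u\le a}|M(u)|^2$ has finite mean. The last term has finite mean by (M). So $Y$ and $S$ have the stated moments, and they are c\`adl\`ag by dominated convergence.

Under $\Xi$, the variances of the increments of $M$ add up. Hence $S$ is nondecreasing, and the increment of $(Y,S)$ on $[a,b]$ is a function of the directing measure of the paths $(Z_i(a+u)-Z_i(a))_{u\le b-a}$. This function depends only on $b-a$. Thus the increments are $\mathcal F_{a,b}$-measurable, independent and stationary.

Under $\Xi$, the process $M-Y$ is a martingale, so Doob's inequality gives \eqref{eq:moment}. For $f$ as in the statement,
\[
|f(x+x')-f(0)-\nabla f(0)\cdot x|\le C\big(|x|^2+|x'|\wedge|x'|^\gamma\big).
\]
This is Taylor's formula if $|x|,|x'|\le1$, and follows from the growth bound otherwise. Take for $x$ the increment of $M-Y$ on $[a,b]$, which is centered under $\Xi$, and take $x'=c(b-a)+J(b)-J(a)$. Since $|\cdot|\wedge|\cdot|^\gamma$ is subadditive, \eqref{eq:BV} follows.
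\end{proof}

\section{Appendix for Section~\ref{sec:multi}}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Fix an outcome, so that $\Xi$, the clocks, $Y,Y',\theta,\theta'$ are deterministic. Construct $X$ and $X'$ from the same inputs. By continuity it suffices to consider times $t<\zeta_R$. Constants may depend on $R$, but not on the outcome.

By \eqref{eq:moment} and \eqref{eq:growth}, the suprema over $s\le t$ of $\varpi(X(s))$, $\varpi(X'(s))$ and $\varpi(\tilde Z^k(\bar A_k(s)))$ have expectation at most $C$ under $\EX$. Applying \eqref{eq:BV} one type at a time, we may also use it for sums over $k$ of increments of the $\tilde Z^k$.

\emph{Step 1: a common frame.} We remove the common translation and advance both solutions to the clocks $\bar A_k$. Put
\[
\bar z_t\doteq\sum_k\tilde Z^k(\bar A_k(t)),\qquad\eta_t\doteq\bar z_t-\sum_k\tilde Z^k(A_k(t)),\qquad\bar X_t\doteq X(t)-Y_t+\eta_t,
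\]
and let $\nu_t$ be the law of $\bar X_t$. Define $\eta',\bar X',\nu'$ in the same way, and put $\rho_t\doteq\|\nu_t-\nu'_t\|_{-r}$. The variable $\eta_t$ is independent of $X(t)$. So \eqref{eq:BV} gives
\begin{equation}\label{eq:frame}
|\langle\nu_t,f(\cdot+Y_t)\rangle-\langle\mu_t,f\rangle|\le C|f|_2\,\beta(t),
\end{equation}
and likewise for the second solution.

Let $\sT_yf\doteq f(\cdot+y)$ and $L_{y,\theta}\doteq\sT_yL_\theta\sT_{-y}$. This is $L_\theta$ with its coefficients evaluated at $x+y$. Given the $Z^k$, the process $\bar X_s-\bar z_s=X(s)-\sum_kZ^k(A_k(s))$ is Markov, with generator $L_{Y_s+\bar z_s-\eta_s,\theta_s}$.

Still given the $Z^k$, let $Q_{s,t}$ be the transition operators of the generator $L_{Y_s+\bar z_s,\theta_s}$, and put $P_{s,t}\doteq\sT_{-\bar z_s}Q_{s,t}\sT_{\bar z_t}$. These operators depend only on the increments of $\bar z$ on $[s,t]$. They are bounded on $C^r_b$, uniformly in $\bar z$. Indeed, without main jumps the flow is that of an ordinary differential equation with additive forcing, and the main jumps are a bounded perturbation on $C^r_b$. The backward equation reads
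\begin{equation}\label{eq:back}
P_{s,u}=\sT_{\bar z_u-\bar z_s}+\int_s^u\sT_{\bar z_{s'}-\bar z_s}L_{Y_{s'},\theta_{s'}}P_{s',u}\,ds'.
\end{equation}

\emph{Step 2: Duhamel's formula.} Fix $t$ and $\phi$ with $|\phi|_r\le1$, and let $\phi_s\doteq\EX P_{s,t}\phi$. Apply It\^o's formula to $P_{s,t}\phi(\bar X'_s)=(Q_{s,t}\sT_{\bar z_t}\phi)(\bar X'_s-\bar z_s)$, given the $Z^k$. Since $P_{s,t}$ is independent of $(\bar X'_s,\eta'_s)$, we get
\[
\langle\nu'_t,\phi\rangle-\langle\mu_0,\phi_0\rangle=\int_0^t\EX\big[(L_{Y'_s-\eta'_s,\theta'_s}-L_{Y_s,\theta_s})\phi_s(\bar X'_s)\big]ds.
\]
The same identity holds with all primes removed. For fixed $x$, the function
\[
\eta\mapsto\big[(L_{Y'_s-\eta,\theta'_s}-L_{Y'_s,\theta'_s})\phi_s\big](x+\eta)
\]
vanishes at $0$, and its derivatives of orders $0,1,2$ are bounded by $C\varpi(\eta)$. By \eqref{eq:BV}, we may therefore delete $\eta'_s$ from the subscript at a cost $C\beta(s)$. The same applies to $\eta_s$. Subtracting the two identities gives
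\[
\langle\nu_t-\nu'_t,\phi\rangle=\int_0^t\big[\langle\nu'_s,(L_{Y_s,\theta_s}-L_{Y'_s,\theta'_s})\phi_s\rangle+O(\beta(s))\big]ds.
\]
Let $\vartheta_s(y)\doteq\langle\nu'_s,g(\cdot+y)\rangle$. By \eqref{eq:frame}, $\theta'_s=\vartheta_s(Y'_s)+O(\beta(s))$ and $\theta_s=\vartheta_s(Y_s)+O(\beta(s)+\rho_s)$. Define
\[
\Psi^0_s(y)\doteq\langle\nu'_s,(L_{y,\vartheta_s(y)}-L_{0,0})\phi_s\rangle,\qquad\Psi^k_s(y)\doteq\langle\nu'_s,\lambda_k(\cdot+y,\vartheta_s(y))\rangle.
\]
Using \eqref{eq:frame} also in the equation for the clocks, we obtain
\begin{equation}\label{eq:duh}
\begin{aligned}
\langle\nu_t-\nu'_t,\phi\rangle&=\int_0^t\big[\Psi^0_s(Y_s)-\Psi^0_s(Y'_s)+O(\beta(s)+\rho_s)\big]ds,\\
A_k(t)-A'_k(t)&=\int_0^t\big[\Psi^k_s(Y_s)-\Psi^k_s(Y'_s)+O(\beta(s)+\rho_s)\big]ds.
\end{aligned}
\end{equation}

\emph{Step 3: the $\Psi^k$ have bounded variation in time.} Let $s\le u\le t$. We claim that
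\begin{equation}\label{eq:var}
\|\nu'_u-\nu'_s\|_{-2}\le C\big(v(u)-v(s)\big),\qquad|\partial^\alpha(\phi_u-\phi_s)|\le C\big(v(u)-v(s)\big)\varpi\quad\text{for }|\alpha|\le r-2.
\end{equation}
For the first bound, test against $f$ with $|f|_2\le1$. Passing from $\bar X'_s$ to $\bar X'_s+\bar z_u-\bar z_s$ costs $C(v(u)-v(s))$, by \eqref{eq:BV}. Passing from there to $\bar X'_u$ costs $C(u-s)$, by It\^o's formula for $\bar X'-\bar z$ given the $Z^k$, and because $|F|\le C\varpi$. For the second bound, write $\phi_s=\EX P_{s,u}\phi_u$ and use \eqref{eq:back}. Its first term is handled by \eqref{eq:BV}, and its integral contributes $C(u-s)\varpi$.

Now let $|y|\le R+1$ and $|\alpha|\le r-2=d+3$. The expression $\partial^\alpha_y(L_{y,\vartheta_s(y)}-L_{0,0})f(x)$ is a combination of derivatives of $f$ of order at most $r-2$. They are evaluated at $x$ and at the points $x+\psi_k(x+y,\vartheta_s(y),h)$, where $\varpi\le C\varpi(x)$. The coefficients are bounded, together with two derivatives in $x$, since $F$ enters only through its increments and derivatives. The coefficients and the evaluation points are also Lipschitz in $\nu'_s$ for $\|\cdot\|_{-2}$, because $g\in C^r_b$. Changing $\nu'_s$, $\vartheta_s$ and $\phi_s$ one at a time and using \eqref{eq:var}, we find
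\begin{equation}\label{eq:Psi}
|\partial^\alpha\Psi^0_s(y)|\le C,\qquad|\partial^\alpha(\Psi^0_u-\Psi^0_s)(y)|\le C\big(v(u)-v(s)\big).
\end{equation}
The same bounds hold for $\Psi^1,\dots,\Psi^m$, by the first inequality in \eqref{eq:var}.

\emph{Step 4: conclusion.} Let $\Psi$ be one of $\Psi^0,\dots,\Psi^m$. Multiply it by a smooth cutoff that equals $1$ on $\{|y|\le R\}$ and vanishes for $|y|\ge R+1$. Write the product as $\int\hat\Psi_s(\xi)e^{i\xi\cdot y}d\xi$. By \eqref{eq:Psi} and $v(t)\le R$, the supremum and the total variation of $s\mapsto\hat\Psi_s(\xi)$ on $[0,t]$ are at most $C(1+|\xi|)^{-d-3}$. Integrating by parts in $s$, we get
\[
\Big|\int_0^t\big[\Psi_s(Y_s)-\Psi_s(Y'_s)\big]ds\Big|=\Big|\int_{\R^d}\int_0^t\hat\Psi_s(\xi)\,d\ell_s(\xi)\,d\xi\Big|\le C\Lambda(t).
\]
The first line of \eqref{eq:duh} now gives $\rho_t\le C\Lambda(t)+C\int_0^t(\beta(s)+\rho_s)ds$. By Gronwall's lemma, $\rho_t\le C(\Lambda(t)+\int_0^t\beta(s)ds)$. The second line of \eqref{eq:duh} then gives the bound on $\delta(t)$.

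Finally, suppose that $A=A'$. Then $\beta=\Lambda=0$, so $\rho=0$ on $[0,\zeta_R)$ for every $R$. By \eqref{eq:frame}, $\mu_t=\mu'_t$ for all $t$. Hence $\theta=\theta'$, and \eqref{eq:limit} gives $\mu=\mu'$.
\end{proof}

\end{document}
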